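# Model Checking Interval Temporal Logic with Averages Is Decidable up to Any Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interval temporal logics are meant to express properties of a computation stretch as a whole, such as a bound on the average speed of a device. The known model checking procedures for Halpern and Shoham's logic HS do not support such properties, and adding them makes the problem undecidable.

We prove that decidability returns as soon as thresholds may be missed by an arbitrarily small tolerance. Given a weighted Kripke structure, a formula and $\eta>0$, our algorithm accepts if the formula holds with all thresholds tightened by $\eta$. It rejects if the formula fails with all thresholds relaxed by $\eta$. It applies to the HS fragment of *meets*, *met-by*, *started-by* and *finished-by*, extended with chop, chop-star and any number of averages. There is no restriction on negation, nesting or interval length.

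The algorithm rests on a small model theorem for full monadic second-order logic with interval averages. As a consequence, the margin by which a system meets a specification can be computed to any precision, and the exact question can be answered whenever this margin is not zero.

## 1. Introduction

Model checking asks whether the behaviours of a finite transition system meet a temporal specification. In Halpern and Shoham's logic HS [1], formulas are evaluated on intervals. In model checking, these are the finite paths, or *tracks*, of a Kripke structure.

A main reason to prefer intervals to points is temporal aggregation: an average speed belongs to a whole stretch of time and to none of its instants. Yet the known decidability results compute the label of a track by finite-state means. Molinari, Montanari and Peron [2] name the treatment of aggregations, with average speed as their example, as the ultimate goal of this line of research.

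Taken literally, the goal is out of reach, because an exact average can compare two counters. Such encodings must tell an average from its threshold with unbounded precision, and it is natural to ask whether this is essential. The answer is not evident. Approximate averages still compare the lengths of arbitrarily long stretches, so no finite automaton can stand in for them. Moreover, a formula can chain these comparisons across unboundedly many scales.

We show that unbounded precision is essential: every positive tolerance makes the problem decidable.

**Related work.** Under the homogeneity assumption, a proposition letter holds on a track when it holds at each of its states. Model checking for HS is then decidable [3]. Algorithms for its fragments based on bounded track representatives are given in [2], and the logic of prefixes and suffixes is EXPSPACE-complete [4]. Homogeneity has been relaxed to labellings by regular expressions [5, 6]. Bozzelli and Peron [7] add constraints on differences of interval lengths, and show that their maximal decidable fragment is no more expressive than HS. None of these frameworks expresses averages.

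Logics that do express them are typically undecidable. This is the case for Duration Calculus with accumulated durations [8], temporal logics with accumulated values [9], frequency LTL [10], and very small fragments of LTL with majority operators [11]. Decidability has been recovered by restricting the temporal operators, negation or nesting [9, 10, 11].

Bouyer, Markey and Matteplackel [12] prove undecidability results for a real-valued LTL that averages the values of subformulas, including results on approximation. We study a Boolean promise problem on finite tracks and do not analyse that logic here.

Interpreting formulas up to small changes of their constants is not our idea. Fränzle and Hansen [13] introduced it for Duration Calculus, where they relate dense and discrete time. It also underlies $\delta$-decidability over the reals [14]. We know of no earlier decision procedure, with or without tolerance, for arbitrarily nested average constraints on unbounded intervals.

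**Main contributions.**

- *A small model theorem* (Theorem 1). Every finite word has a representative of computably bounded length. Up to a prescribed error in the averages, the two satisfy the same monadic second-order (MSO) sentences of a given quantifier rank.
- *A model checking procedure* (Theorem 11). It decides, up to any tolerance, the fragment $\mathsf{A\overline{A}BE}$ with chop, chop-star and averages. It also covers full HS and discrete-time Duration Calculus when they are interpreted on single finite tracks.
- *Computable margins* (Corollary 12). Exact model checking is undecidable already for $\mathsf{BE}$ with averages (Proposition 13), but it can be solved on every instance with non-zero margin.

The proof starts from the fact that, around most points of a word, averages vary at only boundedly many scales. Words can be cut and reassembled at such points. Two difficulties remain: the scales on the two sides of a cut must stay aligned, and rounding errors must not accumulate over unboundedly many replacements. We handle the first by slowly stretching the small scales, and the second by a potential function.

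The overall plan of contracting tracks to representatives comes from [2]. We also borrow the composition method for MSO [15], and stopping times, Carleson packing and Whitney decompositions from harmonic analysis [16].

**Organization of the paper.** Section 2 gives the definitions and states the small model theorem. Section 3 introduces active scales. Sections 4 and 5 explain how words are cut and reassembled, and Section 6 constructs the representatives. Section 7 gives the algorithm, and Section 8 treats exact thresholds. Four technical proofs are in the appendix.

## 2. Preliminaries

### 2.1. Interval temporal logic with averages

A *weighted Kripke structure* $\mathcal K$ has a finite set $W$ of states labelled by proposition letters, an initial state, a left-total transition relation, and finitely many weight functions $\omega:W\to\mathbb Q$. A *track* is a finite path with at least two states. It is *initial* if it starts at the initial state. Formulas are given by

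$$\psi::=p\mid \mathrm{avg}_\omega\ge c\mid\neg\psi\mid\psi\wedge\psi\mid\langle A\rangle\psi\mid\langle\overline A\rangle\psi\mid\langle B\rangle\psi\mid\langle E\rangle\psi\mid\psi;\psi\mid\psi^*,$$

where $c\in\mathbb Q$. They are evaluated on a track $\rho$ as follows.

- The letter $p$ holds if it labels every state of $\rho$.
- The atom $\mathrm{avg}_\omega\ge c$ holds if the mean of $\omega$ over the positions of $\rho$ is at least $c$.
- $\langle B\rangle$ and $\langle E\rangle$ range over the tracks that are proper prefixes and proper suffixes of $\rho$, respectively.
- $\langle A\rangle$ ranges over the tracks starting at the last state of $\rho$, and $\langle\overline A\rangle$ over those ending at its first state.
- $\psi;\psi'$ holds if $\rho$ splits at a shared state into a track satisfying $\psi$ and one satisfying $\psi'$. The formula $\psi^*$ iterates this for $\psi$.

The modalities for *contains*, *before* and *after* are definable. As in [2], $\mathcal K\models\psi$ means that all initial tracks satisfy $\psi$.

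For real $\eta$, the formula $\psi^\eta$ replaces each threshold $c$ by $c-\eta$ under an even number of negations, and by $c+\eta$ under an odd number. Thus $\psi^\eta$ becomes weaker as $\eta$ grows, and $(\neg\psi)^\eta=\neg(\psi^{-\eta})$.

**Example.** The formula

$$[E]\big(\langle B\rangle^{8}\top\wedge\neg(\mathrm{avg}_{speed}\ge30)\to\langle A\rangle(\mathrm{avg}_{speed}\ge60\wedge\neg(\mathrm{avg}_{fuel}\ge7))\big)$$

says that every slow stretch of at least ten states can be followed by a fast and economical one.

### 2.2. Labelled words

Let $u$ be a word over an alphabet $\Sigma$ of size $d$. For an interval $I$ of positions, $V(I)\in\mathbb N^\Sigma$ counts its letters, and $f(I)=V(I)/|I|$ is its frequency vector. Every average is a linear function of $f(I)$. Unless stated otherwise, norms are $\ell_1$-norms and logarithms are binary.

A *labelling* $\lambda$ assigns a vector from a finite set $\Gamma$ to each interval. It is *$\alpha$-accurate* if $\|\lambda(I)-f(I)\|\le\alpha$ for all $I$. We regard $(u,\lambda)$ as a structure with the order, the letter predicates, and a binary relation $\lambda([i,j])=\gamma$ for each $\gamma\in\Gamma$.

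The *$q$-type* of a structure is the set of MSO sentences of quantifier rank at most $q$ that it satisfies. We use three standard facts [15]:

- The number of $q$-types over a finite signature is computably bounded.
- The $q$-type of a disjoint union, with its summands marked, is determined by the $q$-types of the summands.
- Quantifier-free redefinitions of the relations, and restriction to a quantifier-free definable set, preserve equality of $q$-types.

**Theorem 1 (Small model theorem).** *From $\Sigma$, $q$ and a rational $\xi>0$ one can compute a number $n_0$ with the following property. For every nonempty word $u$ there are a word $u'$ with $|u'|\le n_0$, and $\xi$-accurate labellings $\lambda$ of $u$ and $\lambda'$ of $u'$, such that $(u,\lambda)$ and $(u',\lambda')$ have the same $q$-type.*

**Conventions.** Sections 3–6 prove Theorem 1 with accuracy $O(\varepsilon)$. Here $\varepsilon\le 2^{-10}$ is any power of two below a suitable absolute constant. We assume $q\ge3$ and put $K=\log(1/\varepsilon)+10$.

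The notation $O(\cdot)$ hides absolute constants, while $O_*(\cdot)$ and the word "constant" allow dependence on $d,q,\varepsilon$. We also use a large integer $H$, and $o(\cdot)$ refers to $H\to\infty$. All estimates are explicit and independent of the word, so a sufficiently large $H$ is computable from $d,q,\varepsilon$.

## 3. The notion of active scale

Fix a word whose length $n$ is a power of two. Its *cuts* are the integers $0,\dots,n$, and $(x,y]$ is the interval between the cuts $x$ and $y$.

The first lemma provides an accurate labelling in which few cuts matter to long intervals. It is proved in Appendix A.1.

**Lemma 2.** *There are a constant $C$ and a finite set $\Gamma$, depending only on $d$ and $\varepsilon$, such that the word has an $\varepsilon$-accurate labelling $\lambda$ and a map $R$ from cuts to $\{1,2,4,\dots\}$ satisfying the following.*

- **(L)** *If $J$ extends $I$ by one position across the cut $p$, and $\lambda(I)\ne\lambda(J)$, then $|J|\le R(p)$.*
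- **(P)** *For every run $X$ of consecutive cuts and every $L\ge1$, we have $\sum_{p\in X}\min(R(p),L)\le C(|X|+L)$.*

Fix such $\lambda$ and $R$. An integer $k\ge0$ is an *active scale* at a cut $z$ if some cut $p$ satisfies $|p-z|\le2^k\le R(p)$. Let $\mathrm{cost}(z,t)$ be the number of such pairs $(p,k)$ with $k\le t$. Scale $0$ is always active. We also declare $H$ active at every cut, without changing the cost.

**Lemma 3.** *There is a constant $m$ such that:*

*(a) Over any run of at least $2^{t-K}$ consecutive cuts, the mean of $\mathrm{cost}(\cdot,t)$ is at most $m/2$. In particular, at least half of these cuts have cost at most $m$.*

*(b) Let $k<k'$ be integers such that no scale in $(k,k']$ is active at $z$. Then $\lambda$ takes a single value on the intervals $(x,y]$ with $x\le z\le y$ and $2^k<\max(z-x,y-z)\le2^{k'}$.*

*Proof.* (a) A cut $p$ contributes at most $6\min(R(p),2^t)$ to the total cost of the run. It contributes nothing unless it is within $2^t$ of the run. Apply (P).

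(b) Grow the interval, one position at a time, until it contains all positions within $2^{k'}$ of $z$. Suppose the label changes when we cross $p$, and let $r$ be the current value of $\max(z-x,y-z)$. Then $|p-z|\le r$, and $r<R(p)$ by (L). As $R(p)$ is a power of two, the scale $\lceil\log r\rceil\in(k,k']$ is active, a contradiction. ∎

## 4. Pieces and copies

The *level* of an interval $P$ is $\ell(P)=\log|P|$. A *piece* is an interval $P=(x,y]$ whose two ends satisfy $\mathrm{cost}(\cdot,\ell(P)+1)\le m$.

A cut $p$ strictly inside $P$ is a *port* if $R(p)\ge\min(p-x,y-p)$. Each port contributes to the cost of an end, so there are at most $2m$ ports. They divide $P$ into *zones*, numbered from left to right. By (L), the label of the interval between a position $i\in P$ and a position outside $P$ depends on $i$ only through its zone.

The *type* of $P$ is the $q$-type of the labelled word $P$, expanded with one predicate per zone. A *copy* of $P$ is any labelled word with zone predicates that has this type.

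Let $X$, $Y$ and their concatenation $XY$ be pieces. Each zone of $XY$ is a union of zones of $X$ and $Y$. We concatenate copies $X'$ and $Y'$ by labelling each crossing interval $[i',j']$ with $\lambda([i,j])$, for $i\in X$ and $j\in Y$ in the corresponding zones. Zones are merged as in $XY$. By Section 2.2, the result is a copy of $XY$. So our constructions will have the right type automatically, and the work lies in keeping them accurate.

**Targets.** The *marks* at an end of $P$ are the active scales of that cut below $\ell(P)$, together with the *top mark* $\ell(P)$. There are at most $m+2$ of them. A *gap* is the range between two consecutive marks.

A *target* assigns a real *height* $h(k)$ to each mark $k$ at each end, with the same top height at both ends. We call $D(k)=h(k)-k$ the *displacement*, and $e=D(\ell(P))$ the *exponent*. Informally, what happens at distance $2^k$ from the end of $P$ should happen at distance $2^{h(k)}$ in the copy.

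A target is *regular* if any two marks $k<k'$ at the same end satisfy

$$|D(k')-D(k)|\le\varepsilon\ \text{ if }k'-k\le10K,\qquad h(k')-h(k)\ge9K\ \text{ otherwise.}$$

**Errors.** Fix an end of $P$. For a position $i$, let $J(i)$ be the interval from $i$ to that end, and let $r(i)=|J(i)|$. The *view* of $i$ consists of $f(J(i))$ and the numbers $\log r(i)-k$, one for each mark, truncated to $[-3K,3K]$. Views in a copy are defined in the same way, with $h(k)$ in place of $k$.

We measure a copy $P'$ against a target in three ways.

- Its *vector error* is $\|V(P')-2^eV(P)\|\,/\,(2^e|P|)$.
- Its *end error* is at most $\alpha$ if every position $i'$ has an *origin* $i\in P$, in the corresponding zone, whose view differs from that of $i'$ by at most $\alpha$ in every component. Each end has its own origins.
- Its *inaccuracy* is the least $\alpha$ for which its labelling is $\alpha$-accurate.

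Throughout, $\alpha\ge\varepsilon$ is smaller than a suitable absolute constant. The component of the top mark gives, for an origin $i$ of $i'$,

$$\|V(J(i'))-2^eV(J(i))\|\le2^e\big(O(\alpha)\,r(i)+2^{-2K}|P|\big).\tag{1}$$

Two pieces are *alike* at their right ends if they have the same type, the same number of marks there, and the same set of pairs (zone, view rounded to precision $\varepsilon$). Left ends are treated symmetrically. There is a constant number of classes. A copy of one piece can be *re-read* as a copy of the other, with the same list of heights. This increases the error at that end by $O(\varepsilon)$.

The next lemma is proved in Appendix A.2.

**Lemma 4 (Gluing).** *Let the pieces $X$ and $Y$ meet at $z$, and let $X',Y'$ be copies with end error at most $\alpha$ there. Suppose that every active scale $k\le\max(\ell(X),\ell(Y))+1$ of $z$ is within $K$ of a mark of $X$ and of a mark of $Y$ whose displacements differ by at most $\alpha$. Then the labels of all crossing intervals of $X'Y'$ are $O(\alpha)$-accurate.*

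## 5. Frames and seas

### 5.1. Decomposing a piece

**Frames.** Let $F\ge4K$, and let $P=(x,y]$ be a piece with $\ell(P)>F$. Put $r_j=2^{F-2K}(1+\varepsilon)^j$. For each $j\ge0$ with $r_{2j+2}\le|P|/2$, the cuts whose distance from $x$ lies in $[r_{2j},r_{2j+1})$ form a *left slot* of radius $r_{2j}$. Right slots are symmetric.

A *frame with floor $F$* picks, in each slot of radius $r$, a cut with $\mathrm{cost}(\cdot,\log r+3)\le m$. By Lemma 3(a), at least half of the slot qualifies.

The chosen cuts divide $P$ into *blocks*. The two *outermost* blocks have length about $2^{F-2K}$. Every other block has length between $\varepsilon r/2$ and $10\varepsilon r$, where $r$ is the radius of either adjacent slot. The *central* block lies between the left and right cuts, and belongs to both sides.

All blocks are pieces. So are the prefixes of $P$ that end with a left block, and the suffixes that start with a right block.

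**Seas.** Let $N\ge11K$. A *sea with threshold $N$* is a piece $S$ divided into *parts* by cuts $z_0<\dots<z_s$, including its two ends, such that:

- $\mathrm{cost}(z_a,\ell(S)+1)\le m$ for every $a$;
- the parts adjacent to $z_a$ have length at least $2^{\tau_a+N}$, where $\tau_a$ is the largest active scale of $z_a$ not exceeding $\ell(S)+1$.

The parts and the prefixes $(z_0,z_a]$ are pieces.

**Potential.** Define

$$\phi_t(z)=\sum_{k\text{ active at }z}\min\big(\max(t-k,0),\,N+2K\big).$$

Let $\Phi(P)$ be the mean of $\phi_{\ell(P)}(z)$ over $x<z\le y$. By Lemma 3(a), $0\le\Phi(P)\le(m+1)(N+2K)$.

**Lemma 5.** *Every piece $P$ with $\ell(P)>F$ has a frame with floor $F$ in which some blocks, neither outermost nor central, are seas with threshold $N$, and the following holds. Counting every other block as a single part,*

$$\sum_{\text{parts }Q}\frac{|Q|}{|P|}\,\Phi(Q)\le\Phi(P)-\kappa,\qquad\text{where }\kappa=1/200.$$

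*Proof.* In each slot of radius $r$ choose, if possible, a qualifying cut with no active scale in $(\log\varepsilon r-N-11,\ \log\varepsilon r+5]$. Call such a cut *quiet*.

Let $S$ be a block, neither outermost nor central, with two quiet ends. For a cut $z$ of $S$, let $\tau(z)$ be its largest active scale not exceeding $\ell(S)+1$. Both ends have $\tau\le\ell(S)-N-10$, and we accept them first. We then scan the cuts of $S$ with $\mathrm{cost}(\cdot,\ell(S)+1)\le m$ in order of increasing $\tau$. We accept $z$ if

$$|z-z'|\ge2^{\max(\tau(z),\tau(z'))+N}$$

for every $z'$ accepted earlier. This makes $S$ a sea.

Call a cut $z$ in a part $Q$ *paid* if it has an active scale in $[\ell(Q)-N-K-12,\ \ell(P)-1]$. Since $\ell(Q)\le\ell(P)-1$, we have $\phi_{\ell(Q)}(z)\le\phi_{\ell(P)}(z)$. For a paid cut the difference is at least $1$. So it suffices to show that a fraction $\kappa$ of the cuts is paid.

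Let $Q$ be a part of a sea $S$. At least half of the cuts in its middle third have $\mathrm{cost}(\cdot,\ell(Q)+1)\le m$. Take such a cut $z$, at distance more than $2^{-10}|S|$ from both ends of $S$. If $\tau(z)<\ell(Q)-N-2$, then $z$ would have been scanned and accepted. Hence $z$ is paid. Thus at least $1/7$ of each sea is paid.

Now let $B$ be a block that is not a sea, not outermost and not central. One adjacent slot has no quiet cut, so all its qualifying cuts are paid. This slot has at least $|B|/11$ cuts and is adjacent to two blocks. The three remaining blocks cover less than half of $P$. The bound follows. ∎

### 5.2. Reassembling a frame

We describe the left side; the right side is symmetric. For a left block $B$, let $t(B)$ be the level of the prefix that ends with $B$.

A *deletion* removes the blocks between two left cuts whose prefixes are alike at their right ends. The levels of these two prefixes must lie in the same gap at $x$, at distance at least $20K$ from its marks. Between two deletions, the level of the prefix must grow by at least $2K$. A *junction* is a place where two kept blocks meet.

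Let a block $B$ with exponent $e(B)$ be adjacent to a left cut $z$. It *induces* heights at the right end of the prefix $(x,z]$. Active scales below $\ell(B)$ keep the heights they have in $B$, and every other mark $k$ gets $k+e(B)$.

**Lemma 6.** *Let $P$ have a regular target, and let a frame with some deletions be given. Suppose that every kept block has a regular target and a copy with vector error at most $\varepsilon$ and end errors at most $\alpha$. Assume the following on both sides.*

1. *$|e(B)-e(\tilde B)|\le\varepsilon$ whenever $|t(B)-t(\tilde B)|\le15K$ and no deletion separates $B$ from $\tilde B$. Moreover, $|e(B)-D(k)|\le\varepsilon$ whenever $k$ is a mark at $x$ with $|t(B)-k|\le15K$.*
2. *At each junction, the lists of heights induced by the two blocks agree up to $\varepsilon$.*
3. *At $x$, the outermost block gives its active scales the heights they have in $P$, up to $\varepsilon$. Its end error there is at most $\alpha_0$.*

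*Then the copies concatenate to a copy of $P$ with end errors $\alpha_0+O(\varepsilon)$. Every interval that meets two blocks is $O(\alpha)$-accurate.*

The proof is in Appendix A.3. Note that the resulting end error does not depend on $\alpha$. This is why end errors will not grow in our inductions.

### 5.3. Reassembling a sea

A *walk* in a sea is a sequence of parts, possibly with repetitions, that begins with the first part and ends with the last. Whenever a part ending at $z_a$ is followed by a part starting at $z_b$, we require $b\ge1$, and $(z_0,z_a]$ and $(z_0,z_b]$ must be alike at their right ends.

**Lemma 7.** *Let a sea $S$ have a regular target. Let each occurrence of a part in a walk have a regular target and a copy with vector error at most $\varepsilon$ and end errors at most $\alpha$. Suppose that the heights of the active scales agree up to $\varepsilon$ across each junction, and with those of $S$ at the two ends.*

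*If the concatenation has vector error at most $\varepsilon$, then it is a copy of $S$ with end errors $O(\alpha)$. Every interval that meets two occurrences is $O(\alpha)$-accurate.*

The proof is in Appendix A.4. The lemma imposes no other constraint on the relative lengths of the copies.

## 6. Track representatives

Put $\Lambda=\log H$ and $\delta=\Lambda^{-2}$. We first show that pieces of level at most $H$ can be lengthened by a prescribed factor, which may be as large as $2^{20\delta H}$. We then use this freedom to absorb the changes of scale caused by contracting longer pieces.

### 6.1. Stretching short pieces

A *stretch* is a nondecreasing $20\delta$-Lipschitz function $\Delta:[0,\infty)\to[0,\infty)$ with $\Delta(0)=0$. Two stretches $\Delta_1,\Delta_2$, placed at the ends of a piece $P$, define a target. Its exponent is $e=\min_i\Delta_i(\ell(P))$, and its displacements are $\min(\Delta_i(k),e)$. It is regular for large $H$.

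**Lemma 8.** *For any two stretches, every piece $P$ with $\ell(P)\le H$ has a copy with vector error $o(1)$, and with end errors and inaccuracy $O(\varepsilon)$.*

*Proof.* Use the threshold $N=11K$, so that $\Phi=O_*(1)$. By induction on $|P|$ we obtain vector error at most

$$\mathrm{err}(P)=\theta\,(1+\Phi(P)/\kappa),$$

for a suitable $\theta=O_*(\delta\Lambda)=o(1)$.

Replace each $\Delta_i$ by $\min(\Delta_i,e)$. If $e=0$ or $\ell(P)\le4K$, take $P$ itself. Otherwise take the frame of Lemma 5 with floor $4K$. Place $\Delta_1$ at all left cuts and $\Delta_2$ at all right cuts. Blocks that are not seas have copies by induction.

Let $S$ be a sea. Both its ends carry the same stretch $\Delta$; put $\sigma=\Delta(\ell(S))$. Assign to each cut $z_a$ with $a\ge1$ a *vertex*, consisting of the likeness class of $(z_0,z_a]$ and the exact set of active scales up to $\tau_a$. There are at most $U=H^{m+2}$ vertices. The parts, in their original order, form a path through these vertices.

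*The skeleton.* Call a part *large* if it is first, last, or of length at least $|S|/U^3$. Repeatedly remove from the path a simple cycle that contains no large part. When none is left, at most $U$ parts lie between consecutive large parts.

Now put back at most $U$ of the removed cycles, so that every vertex of the original path is visited. This is possible because, as long as a vertex is missed, some removed cycle contains both a visited and a missed vertex. The resulting *skeleton* has $O(U^4)$ parts.

Copy each part of the skeleton by induction, with $\Delta$ at both ends. Those shorter than $|S|/U^5$ have total length $O(|S|/U)$. The others have exponent between $\sigma-O_*(\delta\Lambda)$ and $\sigma$.

*The cycles.* By Carathéodory's theorem for cones, the cycles that remain removed have total vector $\sum_{j\le d}\mu_jV(C_j)$, for some cycles $C_j$ among them and some $\mu_j\ge0$. Each satisfies $|C_j|\le|S|/U^2$.

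Insert a power of each $C_j$ at a visit of the skeleton to one of its vertices. At the successive cuts of this power, place the stretches $\min(\Delta,\sigma')$. The value $\sigma'$ descends from $\sigma$ to $0$ in steps of at most $\delta$, stays at $0$, and finally climbs back to $\sigma$.

Since $\sigma\le20\delta H$, the descent and ascent involve $O(H)$ parts. Their copies have total length $O(2^\sigma|S|H/U^3)$. The parts in between have exponent $0$ and serve as their own copies. Choose the power so that their total vector is $2^\sigma\mu_jV(C_j)$, up to an error $O(|C_j|)$.

Heights agree up to $O(\delta)$ at each junction. So Lemma 7 gives a copy of $S$, whose vector error is at most

$$\sum_{Q\subseteq S}\frac{|Q|}{|S|}\,\mathrm{err}(Q)+O_*(\delta\Lambda).$$

*The frame.* The hypotheses of Lemma 6 hold without deletions, since $\delta K=o(1)$. A block $B$ satisfies $0\le e-e(B)\le20\delta(\ell(P)-\ell(B))$. The mean of this difference, weighted by length, is $O_*(\delta)$. By Lemma 5, the vector error for $P$ is at most

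$$\sum_Q\frac{|Q|}{|P|}\,\mathrm{err}(Q)+\theta\le\mathrm{err}(P).$$

The outermost blocks are their own copies, so $\alpha_0=o(1)$. Hence the end errors are bounded by one absolute multiple of $\varepsilon$ throughout the induction. Every interval either lies in an unchanged piece or crosses a junction of the first concatenation that contains it. Its label never changes afterwards. So the inaccuracy is $O(\varepsilon)$ as well. ∎

### 6.2. Contracting long pieces

From now on, the threshold is $N=\Lambda^{3m+7}$. In a piece of level greater than $H$, the scale $H$ is a mark. Gaps below it are *low* and gaps above it are *high*. The *reduced length* of a gap of length $g$ is $\bar g=g$ if the gap is low, and $\bar g=\min(g,N)$ if it is high.

Two such pieces are *similar* at an end if:

- they are alike there;
- $H$ has the same place among their marks;
- corresponding gaps have the same value of $\lfloor\log_{1+\delta}(1+\bar g)\rfloor$.

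There are at most $U_1=\Lambda^{3m+4}$ similarity classes. Note that $KU_1=o(\delta N)$.

The *class* of a piece consists of the similarity classes of both ends, together with $f(P)$ and $\Phi(P)$ rounded to precision $N^{-2}$. There are $\Lambda^{O_*(1)}$ classes. Fix a shortest member of each class as its *representative*. The *rank* $\mathrm{rk}(P)$ of a representative is the number of strictly longer representatives.

Put $H^*=(1+10\delta)H$ and $L=2(m+2)N$. A target for a representative $P$ is *admissible* if:

- $h(0)=0$, and the top height lies in $[H^*-\mathrm{rk}(P)L,\ H^*]$;
- the height difference across each low gap lies in $[g,(1+20\delta)g]$;
- the height difference across each high gap is within $20\delta(\Lambda+\bar g)$ of $\bar g$.

Admissible targets are regular for large $H$.

Given a top height, the *standard heights* at an end give each high gap exactly $\bar g$. They multiply all other gaps by a common factor, chosen so that $h(0)=0$. Every top height used below is $H^*\pm\Lambda^{O_*(1)}$, so this factor is $1+10\delta+o(\delta)$.

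Passing to a similar end changes each $\bar g$ by at most $\delta(1+\bar g)$, and low gaps have length at least $1$. Hence **standard heights still satisfy the gap conditions after two such passages**. They also do so after a further change of $O(K\delta)$ in the top gap, or of $O(\Lambda)$ if its reduced length is close to $N$.

**Lemma 9.** *For every admissible target, every representative $P$ has a copy with vector error $o(1)$, and with end errors and inaccuracy $O(\varepsilon)$.*

*Proof.* By induction on $|P|$ we obtain vector error at most $\theta'+\beta\Phi(P)$. Here $\beta=4/(\kappa N^2)$, and $\theta'=o(1)$ bounds the errors of blocks of level at most $H$. This suffices, since $\beta\Phi(P)=O_*(1/N)$.

Take the frame of Lemma 5 with floor $H$. We describe its left side.

*Step 1: deletions.* Consider a high gap at $x$ of length greater than $N$. Among the left cuts whose prefixes have level at distance more than $N/2$ from both marks, pick a maximal sequence whose consecutive levels differ by between $2K$ and $3K$.

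Start at the picked cut nearest to $x$. Delete up to the last picked cut with a similar prefix, keep the blocks up to the next picked cut, and repeat. No similarity class recurs, so at most $U_1$ such runs of blocks are kept. Thus $N+O(KU_1)=N+o(\delta N)$ levels of the gap survive.

*Step 2: exponents.* Give the central block the exponent $e$ of $P$, and move outwards. Across a deletion, let the exponent jump so that the two prefixes get the same top height.

If the exponent stayed constant elsewhere, the height difference across each high gap would be its number of surviving levels. This misses the target by $O(\delta(\Lambda+\bar g))$. If $\bar g<2\Lambda$, the miss is $o(1)$ and we ignore it. Otherwise we remove it by letting the exponent vary, with slope $O(\delta)$, along the lowest third of the surviving levels. Below level $H$ we keep the exponent constant. This gives condition 1 of Lemma 6.

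Every block with $t(B)\ge\ell(P)-\Lambda$ is kept and has exponent exactly $e$. The other blocks make up a fraction $O(1/H)$ of $P$, and their copies make up a fraction $O(1/H)$ of the result. All top heights of blocks lie below that of $P$, by at most $L-\Lambda$.

*Step 3: heights.* At each junction, take the standard heights of the prefix, with the top height fixed in Step 2. At a deletion, use the longer of the two prefixes. Both adjacent blocks take these heights at their active scales. At $x$, keep the heights of $P$. Conditions 2 and 3 of Lemma 6 then hold for the heights, up to $o(1)$.

*Step 4: copies of blocks.* There are three cases.

- **$\ell(B)\le H$.** At each end, the displacements come from a stretch. At a junction this stretch is linear, and at $x$ it interpolates the low displacements of $P$. Its value at $\ell(B)$ is $e(B)+o(1)$. Apply Lemma 8.

- **$\ell(B)>H$ and $B$ is not a sea.** Give the same heights to the representative of $B$. This representative is shorter than $P$, so it has greater rank. At most two passages to similar ends have occurred, one at a deletion and one now. So the target is admissible. Copy the representative by induction, and re-read the result as a copy of $B$.

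- **$B$ is a sea $S$ with $\ell(S)>H$ and top height $t_S$.** All $\tau_a$ are at least $H$, so all parts have level greater than $H$ and top gaps of reduced length $N$. By Carathéodory's theorem, there are convex weights $\mu_Q$, supported on at most $d+1$ parts, such that
$$\sum_Q\mu_Q\big(f(Q),\Phi(Q)\big)=\sum_Q\frac{|Q|}{|S|}\big(f(Q),\Phi(Q)\big).$$
Keep these parts and the first and last parts. Between them, remove cycles with respect to similarity of prefixes. This leaves a walk with at most $(d+3)(U_1+1)$ parts.

  Give each remaining part the top height $t_S+\log(\mu_Q+1/H)$, which is within $\Lambda$ of $t_S$. At each inner junction, use the standard heights of one of its two prefixes, for top height $t_S$. At the ends, use the heights of $S$. As in the previous case, the representatives of these parts receive admissible targets and have copies by induction. The prescribed vectors sum to $2^{t_S}f(S)$, up to relative error $\Lambda^{O_*(1)}/H$. So Lemma 7 gives a copy of $S$.

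*Step 5: errors.* Lemma 6 now gives a copy of $P$. Its outermost blocks come from Lemma 8, so $\alpha_0=O(\varepsilon)$. As before, the end errors and the inaccuracy are bounded by absolute multiples of $\varepsilon$.

Each replacement by a representative changes $f$ and $\Phi$ by at most $N^{-2}$. By Lemma 5 and the choice of the $\mu_Q$, the weighted sum of the potentials of the representatives used is at most $\Phi(P)-\kappa/2$. So the vector error is at most

$$\theta'+\beta\big(\Phi(P)-\kappa/2\big)+N^{-2}+\Lambda^{O_*(1)}/H\ \le\ \theta'+\beta\Phi(P).\qquad∎$$

**Proof of Theorem 1.** Add a blank letter to the alphabet. Pad $u$ on both sides with blanks, so that the total length $n$ is a power of two and each padding has length at least $n/4$. By Lemma 3(a), there are cuts $x$ and $y$ in the two paddings such that $P=(x,y]$ is a piece.

If $\ell(P)\le H$, take $u'=u$ and $\lambda'=\lambda$. Otherwise apply Lemma 9 to the representative of $P$, with standard heights and top height $H^*$. This gives an $O(\varepsilon)$-accurate copy of $P$ of length at most $2^{H^*+1}\le4^H$.

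Since $q\ge3$, the non-blank positions of the copy form a nonempty interval $u'$. Restrict both structures to their non-blank positions, and drop the zones and the blank coordinate of the labels. The $q$-types remain equal. It remains to choose $\varepsilon$ small enough for $\xi$, and to put $n_0=4^H$. ∎

## 7. A model checking procedure based on track representatives

Let $\mathrm{MSO}_{avg}$ be MSO on finite words with additional atoms $\mathrm{avg}_\omega[i,j]\ge c$. The formulas $\varphi^\eta$ are defined as in Section 2.1.

**Corollary 10.** *From an $\mathrm{MSO}_{avg}$ sentence $\varphi$ and a rational $\eta>0$ one can compute $n_0$ such that, if $\varphi^{-\eta}$ has a model, then $\varphi$ has a model of length at most $n_0$.*

*Proof.* Let $G\ge1$ bound the absolute values of the weights. Apply Theorem 1 with $\xi=\eta/(2G)$ and with the quantifier rank of $\varphi$.

In $\varphi^{-\eta/2}$, replace each average over $[i,j]$ by the scalar product of $\omega$ with the label of $[i,j]$. This gives an ordinary MSO sentence $\chi$ of the same rank. Under a $\xi$-accurate labelling, each such product is within $\eta/2$ of the true average. Hence

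$$u\models\varphi^{-\eta}\ \Rightarrow\ (u,\lambda)\models\chi\ \Rightarrow\ (u',\lambda')\models\chi\ \Rightarrow\ u'\models\varphi.\qquad∎$$

A formula without $\langle A\rangle$ and $\langle\overline A\rangle$ translates into $\mathrm{MSO}_{avg}$ over the alphabet $W$, preserving the polarity of its atoms. Being a track, and having the first or last state in a given set, are also expressible. This leads to the following procedure.

**Algorithm** `ModCheck`$(\mathcal K,\psi,\eta)$

1. While $\psi$ has a subformula $\langle A\rangle\chi$ with no $\langle A\rangle$ or $\langle\overline A\rangle$ in $\chi$:
   - for each state $w$, search for a track from $w$ that satisfies $\chi$, up to the bound of Corollary 10;
   - let $Z$ be the set of states where the search succeeds, and replace $\langle A\rangle\chi$ by the atom "the last state is in $Z$".

   Treat $\langle\overline A\rangle$ symmetrically, in the same loop.
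2. Search for an initial track that violates the resulting formula, up to the bound of Corollary 10.
3. Reject if one is found, and accept otherwise.

**Theorem 11.** *For every rational $\eta>0$, `ModCheck` terminates. It accepts if $\mathcal K\models\psi^{-\eta}$, and it rejects if $\mathcal K\not\models\psi^{\eta}$. If $\psi$ contains neither $\langle A\rangle$ nor $\langle\overline A\rangle$, every rejection comes with a counterexample to $\psi$ itself.*

*Proof.* Let $\tilde\chi$ be the formula that replaces a subformula $\chi$. We claim that, on every track, $\chi^{-\eta}$ implies $\tilde\chi^{-\eta}$, and $\tilde\chi^\eta$ implies $\chi^\eta$.

Negation exchanges the two claims, and the other connectives are monotone. For $\langle A\rangle\chi$, a track from $w$ satisfying $\chi^{-\eta}$ satisfies $\tilde\chi^{-\eta}$. Corollary 10 then gives $w\in Z$. Conversely, if $w\in Z$, some track from $w$ satisfies $\tilde\chi$, hence $\tilde\chi^\eta$, hence $\chi^\eta$. The case of $\langle\overline A\rangle$ is symmetric.

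If $\mathcal K\models\psi^{-\eta}$, then $\mathcal K\models\tilde\psi$, and the procedure accepts. If $\mathcal K\not\models\psi^\eta$, some initial track satisfies $(\neg\tilde\psi)^{-\eta}$. By Corollary 10, step 2 finds a track that violates $\tilde\psi$. Finally, $\tilde\psi=\psi$ when step 1 does nothing. ∎

The *margin* of $\psi$ in $\mathcal K$ is $\sup\{\eta\in\mathbb R:\mathcal K\models\psi^{-\eta}\}$.

**Corollary 12.** *The margin can be computed to any precision. There is a procedure that correctly answers whether $\mathcal K\models\psi$ and terminates whenever the margin is not zero.*

*Proof.* Outside a computable range of $\eta$, every average atom in $\psi^{-\eta}$ is constantly true or constantly false. So infinite margins can be detected.

Now run `ModCheck` on $\psi^{-t}$ with tolerance $\eta$. Acceptance shows that the margin is at least $t-\eta$, and rejection shows that it is at most $t+\eta$. Trying a grid of values $t$ approximates the margin. Refining the approximation eventually reveals the sign of a non-zero margin. ∎

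Corollary 10 applies in the same way to any logic that translates into $\mathrm{MSO}_{avg}$. One example is full HS with averages, when all twelve modalities range over the intervals of a single finite track. This is the finite-track version of the trace-based semantics of [17].

Another example is discrete-time Duration Calculus with arbitrary linear duration constraints, where the tolerance is $\eta$ times the length of the interval. Indeed, on intervals longer than $2|c|/\eta$, the constraint "the sum of $\omega$ is at least $c$" lies between $\mathrm{avg}_\omega\ge\eta/2$ and $\mathrm{avg}_\omega\ge-\eta/2$. On shorter intervals it is definable in MSO.

No elementary running time is possible at this level of generality, because chop and negation already simulate star-free expressions [18].

## 8. Exact thresholds

For completeness, we show that the tolerance cannot be dropped. The argument is of the same kind as those in [8, 9, 11].

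**Proposition 13.** *Exact model checking with averages is undecidable, even if $\langle B\rangle$ and $\langle E\rangle$ are the only temporal operators.*

*Proof.* Encode a halting run of a two-counter machine as a track. Each step is written as a *marker*, a neutral state, and then $a_b^xc_b^y$. Here $x,y$ are the new counter values and $b$ is the parity of the step. A marker consists of two states labelled by $\#$ and by a letter $p_t$, where $t$ records the transition and the parity.

The track begins with a start state and a dummy step with empty counters. It ends with a dummy marker and a sink labelled $halt$. A Kripke structure can enforce this format, the control flow and the zero tests.

Write $\langle D\rangle$ for $\langle B\rangle\langle E\rangle$, and put $ends=\langle B\rangle\#\wedge\langle E\rangle\#$. The formula

$$step_t=ends\wedge\langle D\rangle p_t\wedge\neg\langle D\rangle ends$$

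selects the intervals that span two consecutive configurations with the marker $t$ between them.

Let $\omega_t$ be $1$ on the new letter $a_b$ and $-1$ on the old letter $a_{1-b}$. On each state of the marker $t$, let it be minus half the effect of $t$ on the first counter. Let it be $0$ elsewhere. Define $\omega'_t$ likewise for the second counter. The machine halts exactly when some initial track satisfies

$$\langle E\rangle halt\ \wedge\ [D]\bigwedge_t\big(step_t\to\mathrm{avg}_{\omega_t}=0\wedge\mathrm{avg}_{\omega'_t}=0\big).\qquad∎$$

## 9. Conclusions and future work

On finite tracks, the undecidability caused by interval averages is confined to instances with zero margin. This holds for all of MSO, and for the HS fragment $\mathsf{A\overline{A}BE}$ with chop and chop-star under the semantics of [2].

Our results do not cover the modalities $\langle\overline B\rangle$ and $\langle\overline E\rangle$ under that semantics, where they extend a track along arbitrary branches. Such extensions can compare lengths even in regions where all averages are constant, so Lemma 2 would have to be strengthened. We also leave open the case of infinite traces, and the complexity of the problem with tolerance for $\mathsf{BE}$ without chop.

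## Appendix A. Proofs

### A.1. Proof of Lemma 2

**Colours.** Call the dyadic intervals *cells*, and fix a finite $\varepsilon/8$-net of the frequency vectors. Colour the cells from the top down. A cell $Q$ inherits the colour of its parent if that colour is within $\varepsilon/2$ of $f(Q)$. Otherwise, and at the root, it takes a nearest net point and is called a *switch*.

Let $A$ be a switch, and let $Q$ range over the maximal switches strictly inside it. Then $\|f(Q)-f(A)\|\ge\varepsilon/4$. Put $\mathrm{var}(A)=|A|(1-\|f(A)\|_2^2)$. The law of total variance gives

$$\mathrm{var}(A)\ge\sum_Q\Big(\mathrm{var}(Q)+\frac{\varepsilon^2}{16d}|Q|\Big).$$

Iterating, the switches contained in any cell $Q_0$ have total length at most $C_1|Q_0|$, where $C_1=1+16d/\varepsilon^2$.

**The labelling.** Put $M=8/\varepsilon$. For an interval $I$, let $s(I)$ be the least $s\ge0$ such that $I$ meets at most $2M$ cells of length $2^s$. Let $\lambda(I)$ be the mean colour of these cells. The possible values form a finite set.

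If $s(I)=0$, the cells cover exactly $I$. Otherwise there are more than $M$ of them, and at most two are not contained in $I$. In both cases, $\|\lambda(I)-f(I)\|\le\varepsilon/2+4/M=\varepsilon$.

**Property (L).** Call a cut $p$ *$s$-sensitive* if $2^s$ divides $p$ and some switch of length at least $2^s$ has an end within $4M2^s$ of $p$. Put $R(p)=4M2^s$ for the largest such $s$, and $R(p)=1$ if there is none.

Let $J$ extend $I$ across $p$, with $\lambda(J)\ne\lambda(I)$. Put $s=s(I)$, so that $s(J)\in\{s,s+1\}$. Then $2^s$ divides $p$, for otherwise $I$ and $J$ would use the same cells.

Moreover, the cells of length $2^s$ that meet $J$, and their parents, do not all have the same colour. So either one of these cells is a switch, or two adjacent ones have different colours. In the second case, one of the two cells, or an ancestor of it below their least common ancestor, is a switch. This switch ends at their common boundary. In both cases $p$ is $s$-sensitive, and $|J|\le(2M+1)2^s\le R(p)$.

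**Property (P).** We may assume that $L$ is a power of two and $|X|\le L$. Cuts with $R(p)=1$ contribute at most $L$ in total. At most one cut of $X$ is $s$-sensitive with $2^s\ge L$, and it contributes at most $L$.

For an end $z$ of a switch, let $L_z$ be the length of the longest switch with that end. For each $s$ with $2^s\le\min(L_z,L)$, the cut $z$ makes at most $8M+1$ cuts $s$-sensitive. So the remaining contribution is $O(M^2)\sum_z\min(L_z,L)$, where $z$ ranges over the ends of switches within $4ML$ of $X$.

Those with $L_z\ge L$ are multiples of $L$, so there are $O(M)$ of them. The others are ends of switches lying in $O(M)$ cells of length $L$, and they contribute $O(MC_1L)$ to the sum. ∎

### A.2. Proof of Lemma 4

Take $i'\in X'$ and $j'\in Y'$ with origins $i$ and $j$. Let $r',s'$ and $r,s$ be the lengths of the corresponding intervals up to the junction. By symmetry, assume $r\ge s$.

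The label of $[i',j']$ is $\lambda([i,j])$. So it suffices to show that $f([i',j'])$ is within $O(\alpha)$ of $f([i,j])$. The former is the mean of $f(J(i'))$ and $f(J(j'))$ with weights $r'$ and $s'$, and similarly for the latter.

Let $k$ be the largest active scale of $z$ with $k\le\lceil\log r\rceil$. Let $k_X$ and $k_Y$ be the marks provided by the hypothesis.

**Case $\log r\le k+K$.** The component of $k_X$ is not truncated, so $\log r'=\log r+D(k_X)\pm\alpha$. If $\log s-k_Y>-3K+\alpha$, then likewise $\log s'=\log s+D(k_Y)\pm\alpha$. In that case $s'/r'$ and $s/r$ agree up to a factor $2^{3\alpha}$. Otherwise both ratios are $O(\varepsilon)$. Either way, the two means differ by $O(\alpha)$.

**Case $\log r>k+K$.** By Lemma 3(b), $[i,j]$ and $J(i)$ have the same label $c$. So $f([i,j])$ and $f(J(i'))$ are within $O(\alpha)$ of $c$. If $s>2^k$, the same holds for $f(J(j'))$, and we conclude by convexity. If $s\le2^k$, the views give

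$$\log s'\le k+D(k_Y)+\alpha,\qquad\log r'\ge k+K+D(k_X)-\alpha.$$

Then $s'/r'=O(\varepsilon)$, and we conclude again. ∎

### A.3. Proof of Lemma 6

Concatenate the copies on each side from the outside inwards, re-reading the current prefix or suffix at each deletion. Include the central block in the left side, and finally join the two sides. The result is a copy of $P$.

**Claim.** Let $X$ be the prefix ending with a kept left block $B$, and let $X'$ be its copy. For the heights induced by $B$, the copy $X'$ has vector error $O(\varepsilon)$ and right end error $O(\alpha)$.

We argue by induction along the frame. Call $X$ *settled* if no deletion occurred in its last $2K$ levels. Every deletion starts at a settled prefix. Write $X=YB_1\cdots B_n$, with $B_n=B$ and no deletion after $Y$, as follows.

- If $X$ is settled, take for $Y$ a prefix about $2K$ levels below $X$. Then $Y$ and its copy make up a fraction $O(2^{-2K})$ of $X$ and $X'$. So the errors of $Y$ are immaterial, and its positions may take any origin in their zone. If there is no such prefix, take the outermost block, which satisfies the claim by hypothesis.
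- Otherwise, take for $Y$ the prefix at which the last deletion ends. Its copy was re-read from a settled prefix. By Lemma 3(b), the two prefixes have frequency vectors within $2\varepsilon$ of each other. By condition 2, their top heights agree up to $\varepsilon$. So $Y$ satisfies the claim with slightly larger constants than a settled prefix.

Since the settled case does not use the earlier constants, these do not grow.

By condition 1, all exponents from $Y$ to $B_n$ are $e(B)\pm O(\varepsilon)$. Summing vectors gives the first half of the claim.

For the second half, a position in the copy of $B_n$ keeps its origin. Its components for marks above $\ell(B_n)$ are determined by the component of the top mark of $B_n$.

Any other position $i'$ takes the origin $i$ given by the right end of its own piece $B_j$ or $Y$, except in the negligible prefix treated above. The interval $J(i)$ contains the entire next block. So (1) and the vector errors of the later blocks give $V(J(i'))=2^{e(B)}V(J(i))$, up to relative error $O(\alpha)$. Marks above $\ell(B)-10K$ have displacement $e(B)\pm\varepsilon$. For lower marks, both components are truncated at $3K$, by regularity. This proves the claim.

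**Accuracy.** The levels of a prefix and of the next block differ by less than $K-1$. So every relevant active scale is either a common mark or within $K$ of both top marks. By condition 2 and the claim, Lemma 4 applies at each junction. It also applies when the two sides are joined.

**Zones.** Consider a deletion in a gap with lower mark $k$. Every port of $P$ in the longer prefix lies within $2^k$ of $x$, since otherwise it would make a scale in the gap active. These are the first ports of both prefixes. So re-reading does not change the zone of $P$ to which a position belongs. Hence, for a position in the copy of a block $B$, any position in the corresponding zone of $B$ lies in the correct zone of $P$.

**The end error at $x$.** Positions in the outermost left block keep their origins. By conditions 1 and 3, their error is $\alpha_0+O(\varepsilon)$.

For a position $i'$ in another block $B$, choose any origin $i$ in the corresponding zone of $B$. Suppose that $B$ is on the left. It makes up a fraction $O(\varepsilon)$ of its prefix. So the vector half of the claim gives $V(J(i'))=2^{e(B)}V(J(i))$, up to relative error $O(\varepsilon)$. Condition 1 matches the components of the marks within $15K$ of $t(B)$. The other components are truncated in the same way in both views, by regularity and because $|X'|$ grows along the frame.

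Suppose that $B$ is on the right. Subtract the copy of its suffix from the whole copy. This suffix either has exponent $e\pm\varepsilon$ or has negligible length. So the same estimate holds with exponent $e$.

The argument for the end error uses only the vector errors of the blocks, and therefore does not involve $\alpha$. The end $y$ is symmetric. ∎

### A.4. Proof of Lemma 7

Put $c=\lambda(S)$. By Lemma 3(b), every subinterval of $S$ that has $z_a$ as an end and is longer than $2^{\tau_a}$ has label $c$. Call a vector *calm* if its normalization is within $O(\alpha)$ of $c$. Sums of calm vectors are calm, with the same constant. The copy of every part is calm.

Concatenate the copies from left to right, re-reading the prefix at each junction. Let $X'$ be the current copy of a prefix $X=(z_0,z_a]$. Give its active scales at $z_a$ the heights they have in the last part, and give it the top height $\log|X'|$. By regularity, the top gap is at least $9K$ both in $X$ and in $X'$.

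All ports of $X$ lie within $2^{\tau_0}$ of $z_0$ or within $2^{\tau_a}$ of $z_a$. Call the zone between these two groups the *middle* zone. The left ports are the same for all prefixes. So, by induction, a position of $X'$ lies outside the middle zone only if it lies in one of these outer zones of the first or the last copy.

We claim that $X'$ has right end error $O(\alpha)$. If $r(i')\le2^{h(\tau_a)+K}$, then $i'$ lies in the last copy and keeps its origin.

Otherwise $V(J(i'))$ is calm. Indeed, $J(i')$ consists of whole copies and of a suffix of one copy. Let that copy end at a cut with largest active scale $\tau$. If the origin of the suffix is longer than $2^\tau$, the suffix is calm. If not, the suffix is shorter than the next copy by a factor $O(\varepsilon)$, because the heights agree at the junction.

It remains to choose an origin for such an $i'$.

- If $i'$ is in the middle zone, choose an origin in the middle zone whose distance from $z_a$ matches the truncated components up to $O(\varepsilon)$. This is possible by regularity, because both top gaps are at least $9K$. Its frequency vector is within $\varepsilon$ of $c$.
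- If $i'$ is in a left outer zone, any origin in that zone will do. Both positions are then within relative distance $O(\varepsilon)$ of the left end.

This proves the claim, with a constant that does not depend on the number of previous steps.

At each junction, all relevant active scales are common marks with matching heights. So Lemma 4 gives the required accuracy. After the last step, the claim gives the right end error for $S$, since the prescribed top height is $\log|X'|\pm O(\varepsilon)$. The same direct argument, applied to prefixes of the final copy, gives the left end error. ∎
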